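# Entropy in ergodic actions of higher rank lattices: every homogeneous class function can occur

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\Gamma$ be a lattice in $SL(n,\mathbf R)$, $n\ge3$. In a smooth, ergodic, volume preserving action of $\Gamma$, Zimmer's formula expresses the entropies of the elements of $\Gamma$ through the eigenvalues of a linear representation. It is shown here that no such formula holds for general ergodic actions. For torsion-free lattices defined by division algebras of prime degree, every function $\Gamma\to[0,\infty]$ which is homogeneous and constant on conjugacy classes is the entropy function of a free ergodic action. The same is true on the set of generic elements of $SL(n,\mathbf Z)$. The actions are built from compact totally disconnected groups cut out by error-correcting codes.

## 1. Introduction

Let $\Gamma$ be a countable group which acts ergodically on a probability space and preserves the measure. Each $\gamma$ in $\Gamma$ then has a Kolmogorov–Sinai entropy $h(\gamma)$, and $h:\Gamma\to[0,\infty]$ will be called the *entropy function* of the action. It always satisfies:

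**E1:** $h(u\gamma u^{-1})=h(\gamma)$ for all $u$ and $\gamma$ in $\Gamma$; and

**E2:** $h(1)=0$ and $h(\gamma^a)=|a|h(\gamma)$ for every non-zero integer $a$.

A function with these properties is a *homogeneous class function*. The problem of finding the values which entropy can take when $\Gamma$ is a higher rank lattice goes back to Furstenberg and Zimmer, see [5] and [15, §9.4].

The model case is the action of $SL(n,\mathbf Z)$ on the $n$-torus. There

$$h(\gamma)=\sum_{|\lambda|>1}\log|\lambda|, \tag{1}$$

where $\lambda$ runs over the eigenvalues of $\gamma$. Zimmer's cocycle superrigidity theorem shows that smooth actions follow this model. Suppose that a lattice in $SL(n,\mathbf R)$, $n\ge3$, acts ergodically by volume preserving $C^2$ diffeomorphisms of a compact manifold. Then (1) holds with the eigenvalues of $\rho(\gamma)$, for some finite-dimensional representation $\rho$ of $SL(n,\mathbf R)$, see [15, §9.4] and [3]. Hence there are only countably many smooth entropy functions, and the non-zero values of $h(\gamma)$ are bounded away from $0$. Further rigidity of smooth actions with positive entropy is established in [2].

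These arguments start from the derivative cocycle. It does not seem to have been known whether the conclusions reflect a property of the lattice or only of its smooth actions. Irregular entropy functions are known for measurable actions of $\mathbf Z^2$, see [11], but that group has none of the rigidity of a higher rank lattice.

The measurable problem is solved completely in §5 for a family of cocompact lattices, which includes lattices in $SL(p,\mathbf R)$ for each odd prime $p$. *If $\Gamma$ is a torsion-free arithmetic group of norm one elements in a division algebra of prime degree, then the entropy functions of its free ergodic actions are exactly the homogeneous class functions.* For $SL(n,\mathbf Z)$, $n\ge3$, the same is proved on the set of *generic* elements, meaning those whose characteristic polynomial has Galois group $S_n$. (That most elements are generic is shown in [12].) These results are stated in Theorem 5.3.

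The construction begins with the compact group $\mathbf F_2^\Gamma$, on which each element of infinite order has infinite entropy, and lowers entropy by imposing linear relations. The resulting actions are described in §2, and the property of the lattice which is needed is verified in §3. The main step is a procedure, given in §4, which lowers the entropy of one element while preserving a lower bound for the entropy of a distinguished element. The elements may then be treated one after another.

Several familiar ideas enter the procedure. Long relations are added in stages while a linear isoperimetric inequality is maintained, as in the construction of quotients of hyperbolic groups, [7]. The relations are selected by Varshamov's counting argument, [14]. Their independence is deduced from small overlaps, as for expander codes, [13].

The proofs rely on the following standard facts. Logarithms are to base $2$.

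**F1:** The entropy of an extension is the entropy of the base plus the relative entropy, [1].

**F2:** If an invariant measure is an integral of invariant measures, then its entropy is the integral of their entropies, [6].

**F3:** Let the countable abelian group $Z$ act freely on a standard probability space and preserve the measure. Let $T$ be a transversal for a subgroup of finite index, and let $\varepsilon>0$. Then there is a Borel set $\Omega_0$ such that the sets $t^{-1}\Omega_0$, $t\in T$, are disjoint and their union has measure greater than $1-\varepsilon$. This is the Rokhlin lemma for tiles, [10].

## 2. Extensions Defined by Linear Relations

From now on $\Gamma$ is generated by a finite symmetric set $S$ containing $1$ and carries the left invariant word metric $d$. The $\rho$-neighbourhood of a set $E$ is therefore $ES^\rho$. We write $\gamma^{[L]}=\{1,\gamma,\dots,\gamma^{L-1}\}$.

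Fix a free, ergodic, measure preserving action of $\Gamma$ on a standard probability space $(\Omega,\mu)$, and denote its entropy function by $h_\Omega$.

Let $R$ be the set of finite subsets of $\Gamma$. It is a vector space over $\mathbf F_2$, with symmetric difference as addition, and $\Gamma$ acts on it by left translation. The subspace of finite subsets of $E$ is denoted by $R(E)$.

**Definition 2.1.** A *system of relations* is a Borel map $\omega\mapsto I(\omega)$ from $\Omega$ to the subspaces of $R$ such that $I(g\omega)=gI(\omega)$ for all $g$ and $\omega$. For finite $E\subseteq\Gamma$, let $\dim_I(\omega,E)$ be the dimension of the image of $R(E)$ in $R/I(\omega)$. For $\gamma\in\Gamma$ and finite $F\subseteq\Gamma$, put

$$e_I(\gamma,F):=\lim_{L\to\infty}\frac1L\int\dim_I(\omega,\gamma^{[L]}F)\,d\mu(\omega)\quad\text{and}\quad e_I(\gamma):=\sup_F e_I(\gamma,F).$$

The limit exists by subadditivity. It increases with $F$ and decreases when $I$ is enlarged.

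A system of relations determines compact groups

$$X_I(\omega):=\Big\{x\in\mathbf F_2^\Gamma:\sum_{g\in r}x(g)=0\text{ for every }r\in I(\omega)\Big\}.$$

These satisfy $gX_I(\omega)=X_I(g\omega)$, where $(gx)(g')=x(g^{-1}g')$. By duality, the restrictions to $E$ of the elements of $X_I(\omega)$ form a vector space of dimension $\dim_I(\omega,E)$.

**Lemma 2.2.** *Let $I_1,I_2,\dots$ be a finite or infinite sequence of systems of relations. Then $\Omega$ has an ergodic extension whose entropy function satisfies*

$$h(\gamma)=h_\Omega(\gamma)+\sum_i e_{I_i}(\gamma)$$

*for every $\gamma$ such that each $e_{I_i}(\gamma)$ is finite.*

**Proof.** Let $Y$ be the set of sequences $(\omega,x_1,x_2,\dots)$ with $x_i\in X_{I_i}(\omega)$, with the diagonal action of $\Gamma$. Let $Y_l$ be the factor which retains $(\omega,x_1,\dots,x_l)$.

Suppose that $\nu$ is an invariant probability measure on $Y$ which projects to $\mu$. The conditional entropy, given $\omega$, of the restrictions of $x_1,\dots,x_l$ to $E$ is at most $\sum_{i\le l}\int\dim_{I_i}(\omega,E)\,d\mu$. Hence, by **F1**, the entropy of $\gamma$ on $Y_l$ satisfies

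$$h_\nu(\gamma;Y_l)\le h_\Omega(\gamma)+\sum_{i\le l}e_{I_i}(\gamma). \tag{2}$$

Equality holds for the invariant measure $\nu_0$ whose conditional measure over $\omega$ is the Haar measure of $\prod_iX_{I_i}(\omega)$.

Since $\mu$ is ergodic, almost every $\Gamma$-ergodic component $\nu$ of $\nu_0$ projects to $\mu$ and so satisfies (2). When the right hand side of (2) is finite, **F2** shows that equality holds for almost every component. When $h_\Omega(\gamma)$ is infinite, equality is automatic. There are countably many pairs $(\gamma,l)$, and so a single component serves for all of them. Now let $l$ increase. □

## 3. Isolated Elements

Relations will be imposed along long segments of the lines $g\langle\gamma\rangle$. The following condition ensures that the neighbourhoods of such segments have small overlaps on average, unless the segments are parallel.

**Definition 3.1.** An element $\gamma$ of infinite order is *isolated* if it belongs to a finitely generated abelian subgroup $Z$ of $\Gamma$ which satisfies:

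**I1:** $Z$ is undistorted, that is, word length in $Z$ is bounded by a constant multiple of word length in $\Gamma$; and

**I2:** for each $u\in\Gamma\setminus Z$ and $\eta>0$ there is $\kappa>0$ such that every finite $A\subseteq\Gamma$ with $|A\gamma\,\triangle\,A|\le\kappa|A|$ has $|A\cap Au|\le\eta|A|$.

**Lemma 3.2.** *Let $\gamma$ be isolated and suppose that $u^{-1}\gamma^au\in\langle\gamma\rangle$ for some $a\neq0$. Then $u$ belongs to $Z$.*

**Proof.** Let $\gamma^au=u\gamma^b$ and put $A=\{\gamma^i,u\gamma^i:|i|\le m\}$. Then $|A\gamma\,\triangle\,A|\le4$ and $2m+1\le|A|\le4m+2$. The set $A\cap Au$ contains $\gamma^{ai}u=u\gamma^{bi}$ whenever $|i|\le m/\max\{|a|,|b|\}$. For large $m$ this contradicts **I2** unless $u$ is in $Z$. □

The next proof uses Furstenberg's argument about invariant measures on projective space, [4].

**Lemma 3.3.** *Suppose that $\Gamma\le GL(n,\mathbf C)$, and that $\gamma\in\Gamma$ is diagonalisable with eigenvalues not all of the same modulus. Let $u\in\Gamma$ be such that, for every $a\ge1$, the matrices $\gamma^a$ and $u^{-1}\gamma^au$ have no common invariant subspace other than $0$ and $\mathbf C^n$. Then the condition in **I2** holds for $u$.*

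**Proof.** If not, there are $\eta>0$ and finite sets $A_m$ with $|A_m\gamma\,\triangle\,A_m|/|A_m|\to0$ and $|A_m\cap A_mu|>\eta|A_m|$. Fix $\xi$ in the projective space $\mathbf P(\mathbf C^n)$. Divide the counting measures on $A_m$, $A_mu$ and $A_m\cap A_mu$ by $|A_m|$ and push them forward by $g\mapsto g^{-1}\xi$. Along a subsequence they converge to measures $\nu_1$, $\nu_2$ and $\nu$. Then $\nu_1$ is invariant under $\gamma$, $\nu_2$ is invariant under $u^{-1}\gamma u$, and $\nu$ is a non-zero measure dominated by both.

By Poincaré recurrence, $\nu_1$ is carried by the projective subspaces which correspond to sums of eigenspaces with a common modulus. These are proper and finite in number. Hence, if $W$ is a subspace of least dimension with $\nu(\mathbf P(W))>0$, then $0\ne W\ne\mathbf C^n$.

Suppose that $\gamma^iW\ne W$ for all $i\ne0$, and put

$$W'=\mathbf P(W)\setminus\bigcup_{i\ne0}\mathbf P(\gamma^iW).$$

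Minimality of the dimension gives $\nu(W')>0$, whence $\nu_1(W')>0$. That is impossible, because the sets $\gamma^iW'$ are disjoint. Therefore a positive power of $\gamma$ preserves $W$. The same reasoning applied to $\nu_2$ shows that a positive power of $u^{-1}\gamma u$ preserves $W$, contrary to the hypothesis. □

Let $\mathcal D$ be a central division algebra of prime degree $p$ over a number field $\mathbf K$. Consider the group of elements of reduced norm $1$ in an order of $\mathcal D$. A torsion-free subgroup of finite index in this group will be called a *division algebra lattice*. Such groups are finitely generated and residually finite. When $\mathbf K=\mathbf Q$ and $p$ is odd they are cocompact lattices in $SL(p,\mathbf R)$. Taking $p=2$ gives, among others, irreducible cocompact lattices in $SL(2,\mathbf R)\times SL(2,\mathbf R)$. See [9] for these facts.

**Proposition 3.4.**

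(i) *Every non-trivial element of a division algebra lattice is isolated.*

(ii) *Let $\Gamma$ be a finitely generated subgroup of $SL(n,\mathbf Z)$, $n\ge3$. Then every generic element of $\Gamma$ is isolated, and its non-trivial powers are generic.*

**Proof.** (i) An element of $\mathbf K$ with reduced norm $1$ is a root of unity, and so $\Gamma\cap\mathbf K=\{1\}$. Let $\gamma\ne1$. Since $p$ is prime, $\mathbf L:=\mathbf K(\gamma)$ is a maximal subfield of $\mathcal D$, and $\mathbf K(\gamma^a)=\mathbf L$ for every $a\ne0$. Put $Z=\Gamma\cap\mathbf L$. This is a group of units of $\mathbf L$ and so is finitely generated.

Each embedding $\sigma:\mathbf K\to\mathbf C$ gives an embedding of $\Gamma$ in $SL(p,\mathbf C)$. The eigenvalues there of $z\in Z$ are its images under the embeddings of $\mathbf L$ which extend $\sigma$. The logarithms of their moduli are bounded in absolute value by a constant times the word length of $z$. Dirichlet's logarithmic map has finite kernel and discrete image, and **I1** follows.

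By Kronecker's theorem, $\sigma$ may be chosen so that $\gamma$ has an eigenvalue off the unit circle. The eigenvalues of $\gamma$ are distinct and have product $1$. Hence $\gamma$ is diagonalisable and its eigenvalues do not all have the same modulus.

Let $u$ be in $\Gamma\setminus Z$. If $u$ normalised $\mathbf L$, it would induce an automorphism of order $p$ over $\mathbf K$, because $\mathbf L$ is its own centraliser. Then $u^p$ would lie in $\mathbf L$ and be fixed by this automorphism. It would therefore lie in $\Gamma\cap\mathbf K=\{1\}$, which is impossible. Hence $\mathbf L$ and $u^{-1}\mathbf Lu$ generate a division subalgebra strictly larger than $\mathbf L$. Its dimension over $\mathbf L$ divides $p$, and so it is $\mathcal D$. It follows that $\gamma^a$ and $u^{-1}\gamma^au$ generate the full complex matrix algebra for each $a\ge1$, and Lemma 3.3 gives **I2**.

(ii) Let $\gamma$ be generic. The field $\mathbf L:=\mathbf Q[\gamma]$ has no non-trivial automorphism and no proper subfield other than $\mathbf Q$. Since $S_n$ is not abelian, $\gamma$ has infinite order. Hence $\mathbf Q[\gamma^a]=\mathbf L$ for $a\ne0$, and $\gamma^a$ is generic. Put $Z=\Gamma\cap\mathbf L$. Condition **I1** and the hypotheses on $\gamma$ in Lemma 3.3 follow as in (i).

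Put $\gamma'=u^{-1}\gamma u$ and suppose that $\gamma^a$ and $\gamma'^a$ preserve a subspace of dimension $j$, where $0<j<n$. This subspace is a sum of eigenlines of $\gamma$ and also a sum of eigenlines of $\gamma'$. Applying the Galois group shows that every sum of $j$ eigenlines of $\gamma$ is $\gamma'$-invariant. Taking intersections shows that every eigenline of $\gamma$ is $\gamma'$-invariant. Thus $\gamma'$ commutes with $\gamma$ and belongs to $\mathbf L$. Conjugation by $u$ is then an automorphism of $\mathbf L$, so it is trivial and $u$ belongs to $Z$. Lemma 3.3 now gives **I2**. □

## 4. The Coding Procedure

Two elements of infinite order are *equivalent* if a non-trivial power of one is conjugate to a power of the other. Throughout this section $\gamma_0$ is an isolated element, $n_0$ is a positive integer and

$$P:=\langle\gamma_0^{n_0}\rangle.$$

The coordinates indexed by $P$ are to be kept independent, which will guarantee that $e_I(\gamma_0)\ge1/n_0$. Independence alone is not strong enough to be carried through an induction, and so a quantitative form of it is used.

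**Definition 4.1.** The system of relations $I$ is *tame* if there are positive integers $C$ and $D$ such that, for every $\omega$, each $r$ in $I(\omega)$ is the sum of at most $C|r\setminus P|$ elements of $I(\omega)$ having diameter at most $D$.

The zero system is tame. If $I$ is tame, then $I(\omega)\cap R(P)=0$ for every $\omega$.

**Proposition 4.2.** *Let $I$ be tame. Let $\gamma$ be an isolated element which is either equal to $\gamma_0$ or not equivalent to it, and put $\tau=1/n_0$ in the first case and $\tau=0$ in the second. Let $F\subseteq\Gamma$ be a finite set containing $1$, and let $0<\varepsilon<1$. Then there is a tame system $I'$, with $I'(\omega)\supseteq I(\omega)$ for all $\omega$, such that*

$$e_{I'}(\gamma,F)\le\tau+2\varepsilon(1+|F|).$$

The system $I'$ is produced in three steps. Let $Z$ be as in Definition 3.1 for $\gamma$, and let $C$ and $D$ be as in Definition 4.1 for $I$. Put

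$$b=|S^D|\quad\text{and}\quad\theta=\frac{Cb}{1+Cb}<1.$$

A set of diameter at most $D$ has at most $b$ points.

**Step 1:** *choose the shape of a block.* Choose $z_1,\dots,z_s$, where $s\ge0$, such that $\gamma,z_1,\dots,z_s$ is a basis for a free abelian subgroup of finite index in $Z$. Let $T_0$ be a transversal for this subgroup containing $1$. Each element of $Z$ is then uniquely of the form

$$\gamma^iz_1^{i_1}\cdots z_s^{i_s}t,\qquad t\in T_0. \tag{3}$$

For a positive integer $k$, let $T'$ be the set of elements (3) with $i=0$ and $0\le i_1,\dots,i_s<k^2$. Put

$$Q=T'F,\qquad Q^+=QS^{(k+1)D},\qquad Z_k=Z\cap FS^{2(k+1)D}F^{-1},\qquad\delta=k^{-2}.$$

By **I1** there is an integer $g_k=O(k)$ which bounds the absolute values of the exponents in (3) for all elements of $T_0Z_k$. Also, $|Q|$ grows at most polynomially in $k$ and $\log|Q^+|=O(k)$. We may therefore fix $k$ so large that

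$$bC\theta^k|Q|\le\frac\delta4,\qquad\delta\log\frac{3|Q^+|}{\delta}\le\varepsilon\qquad\text{and}\qquad\Big(\frac{k^2}{k^2+2g_k}\Big)^s>1-\varepsilon. \tag{4}$$

For a positive integer $L$, put

$$T=\gamma^{[L]}T',\qquad B=TF=\gamma^{[L]}Q,\qquad N=BS^{(k+1)D}=\gamma^{[L]}Q^+.$$

Let $\widetilde T$ be the set of elements (3) with $-g_k\le i<L+g_k$ and $-g_k\le i_1,\dots,i_s<k^2+g_k$. Then $\widetilde T$ is a transversal for a subgroup of finite index in $Z$, and $T\subseteq TZ_k\subseteq\widetilde T$.

Call a subset of $N$ *sparse* if all but at most $\delta L$ of its points lie in a single left coset of $P$.

**Lemma 4.3.** *For all sufficiently large $L$, the number of sparse subsets of $N$ is less than $2^m$, where $m=\lfloor(\tau+2\varepsilon)L\rfloor$.*

**Proof.** We show first that each coset $gP$ meets $N$ in at most $\tau L+c$ points, where $c$ does not depend on $g$ or $L$. Suppose that $q\in Q^+$ and that $\gamma^{[L]}q$ meets $gP$ more than once. Then $q^{-1}\gamma^aq$ is in $P$ for some $a\ne0$. This cannot happen if $\tau=0$, and in that case $|gP\cap N|\le|Q^+|$.

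If $\gamma=\gamma_0$, then Lemma 3.2 shows that any such $q$ is in $Z$. The elements $q$ outside $Z$ thus contribute at most $|Q^+|$ points. Those $q\in Q^+\cap Z$ for which $\gamma^{[L]}q$ meets $gP$ all lie in $g\langle\gamma\rangle$, and any two of them differ by a power of $\gamma$ with exponent bounded in terms of $Q^+$. The points which they contribute are therefore of the form $g\gamma^i$, where $n_0$ divides $i$ and $i$ lies in an interval of length $L+O(1)$. This proves the bound.

At most $|N|\le L|Q^+|$ cosets meet $N$. The number of subsets of $N$ with at most $\delta L$ points is no more than $(3|Q^+|/\delta)^{\delta L}$, which is at most $2^{\varepsilon L}$ by (4). Hence there are at most $L|Q^+|\,2^{\tau L+c+\varepsilon L}$ sparse sets. □

Now fix $L$ so large that Lemma 4.3 applies, that $|T|>(1-\varepsilon)|\widetilde T|$, and that

$$\sum_{\substack{q,q'\in Q^+\\ q'q^{-1}\notin Z}}|A\cap Aq'q^{-1}|\le\frac\delta4|A|\quad\text{for all finite }A\text{ with }|A\gamma\,\triangle\,A|\le\frac2L|A|. \tag{5}$$

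This is possible by (4) and **I2**.

**Step 2:** *choose a code on the block.* Let $\omega$ be in $\Omega$. A uniformly random linear map from $R(N)/(R(N)\cap I(\omega))$ to $\mathbf F_2^m$ annihilates a given non-zero vector with probability $2^{-m}$. By Lemma 4.3 there is therefore a linear map $\varphi_\omega:R(N)\to\mathbf F_2^m$ which vanishes on $R(N)\cap I(\omega)$ and on no sparse set outside $I(\omega)$. Choose $\varphi_\omega$ to depend only on the finite set $R(N)\cap I(\omega)$, and define

$$W(\omega):=R(B)\cap\ker\varphi_\omega.$$

Then $W(\omega)$ has codimension at most $m$ in $R(B)$. Furthermore,

$$\text{if }c\in W(\omega)\setminus I(\omega),\ y\subseteq N\text{ and }c+y\in I(\omega),\text{ then }y\text{ is not sparse,} \tag{6}$$

because such a $y$ is outside $I(\omega)$ and satisfies $\varphi_\omega(y)=\varphi_\omega(c)=0$.

**Step 3:** *distribute the blocks over $\Gamma$.* Apply **F3** to the action of $Z$ on $\Omega$ and the transversal $\widetilde T$ to obtain $\Omega_0$. Call $g\in\Gamma$ a *site* of $\omega$ if $g^{-1}\omega\in\Omega_0$. Since the sets $t^{-1}\Omega_0$, $t\in\widetilde T$, are disjoint, so are the sets $g\widetilde T$ as $g$ runs over the sites of $\omega$. Define

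$$I'(\omega):=I(\omega)+\sum_{g\text{ a site of }\omega}gW(g^{-1}\omega). \tag{7}$$

Then $I'$ is a system of relations.

Two lemmas are needed to show that $I'$ is tame. The first bounds the overlaps between the neighbourhoods of blocks.

**Lemma 4.4.** *Let $g_1,\dots,g_J$ be distinct sites of $\omega$. Then*

$$\sum_{j\ne l}|g_jN\cap g_lN|\le\tfrac14\delta LJ.$$

**Proof.** Suppose that $g_jN$ meets $g_lN$ and that $g_j^{-1}g_l$ is in $Z$. Then there are $t$ and $t'$ in $T$ such that $(g_lt')^{-1}g_jt$ belongs to $FS^{2(k+1)D}F^{-1}$. This element is in $Z$, and so it is in $Z_k$. Hence $g_jt\in g_lTZ_k\subseteq g_l\widetilde T$, which forces $j=l$.

Put $A=\bigcup_jg_j\gamma^{[L]}$. The union is disjoint, so that $|A|=LJ$ and $|A\gamma\,\triangle\,A|\le2J$. A point of $g_jN\cap g_lN$, where $j\ne l$, may be written as $aq=a'q'$ with $a\in g_j\gamma^{[L]}$, $a'\in g_l\gamma^{[L]}$ and $q,q'\in Q^+$. By the first paragraph, $q'q^{-1}=a'^{-1}a$ is not in $Z$. Moreover $a$ belongs to $A\cap Aq'q^{-1}$, and the triple $(a,q,q')$ determines $j$, $l$ and the point. The claim now follows from (5). □

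The second lemma shows that the influence of the old relations decays exponentially with distance.

**Lemma 4.5.** *Let $E\subseteq\Gamma$ be finite and non-empty, let $c\in R(E)$ and $r\in R$, and suppose that $r+c\in I(\omega)$. Write $r+c=\sum_ir_i$ as a sum of as few elements of $I(\omega)$ of diameter at most $D$ as possible. Then, for each $j\ge0$, the number $a_j$ of indices $i$ with $d(r_i,E)>jD$ satisfies*

$$a_j\le C\theta^j|E|+C|r\setminus P|.$$

**Proof.** The case $j=0$ is immediate from tameness. Let $j\ge1$ and let $v$ be the sum of those $r_i$ with $d(r_i,E)>jD$. Since $v$ belongs to $I(\omega)$ and the expression for $r+c$ is a shortest one, $a_j\le C|v\setminus P|$.

A point of $v\setminus P$ is further than $jD$ from $E$ and so is not in $c$. Hence it lies either in $r\setminus P$ or in some $r_i$ with $d(r_i,E)\le jD$. In the second case $d(r_i,E)>(j-1)D$, because $r_i$ has diameter at most $D$. Therefore

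$$a_j\le C|r\setminus P|+Cb(a_{j-1}-a_j).$$

This rearranges to $a_j-C|r\setminus P|\le\theta\,(a_{j-1}-C|r\setminus P|)$, and the result follows by induction. □

**Proof of Proposition 4.2.** We show first that $I'$ is tame. Let $r$ be in $I'(\omega)$. By (7) there are distinct sites $g_1,\dots,g_J$ and elements $c_j\in g_jW(g_j^{-1}\omega)$ such that $r+c\in I(\omega)$, where $c=\sum_jc_j$. Terms which belong to $I(\omega)$ may be omitted, and so it may be supposed that no $c_j$ does. The aim is to bound $J$ by a multiple of $|r\setminus P|$.

Assume that $J\ge1$. Put $E=\bigcup_jg_jB$, so that $|E|\le JL|Q|$, and write $r+c=\sum_ir_i$ as in Lemma 4.5. Each $r_i$ with $d(r_i,g_jB)\le kD$ is contained in $g_jN$. Hence

$$y_j:=c_j+\sum_{d(r_i,g_jB)\le kD}r_i$$

is a subset of $g_jN$, and $c_j+y_j$ belongs to $I(\omega)$. By (6), applied at $g_j^{-1}\omega$, the set $g_j^{-1}y_j$ is not sparse. Since $g_j^{-1}P$ is a left coset of $P$, it follows that

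$$|y_j\setminus P|>\delta L. \tag{8}$$

On the other hand,

$$y_j=r+\sum_{l\ne j}c_l+\sum_{d(r_i,g_jB)>kD}r_i.$$

Consider a point of $y_j\setminus P$ which lies in no $g_lN$ with $l\ne j$. It is not in $c_l$ for any $l\ne j$, nor in any $r_i$ within distance $kD$ of such a block $g_lB$. It therefore lies either in $r\setminus P$ or in some $r_i$ with $d(r_i,E)>kD$. Each point arises in this way for at most one $j$. Summing (8) over $j$ and using Lemma 4.4, Lemma 4.5 and (4) gives

$$\begin{aligned}\delta LJ&\le\tfrac14\delta LJ+|r\setminus P|+ba_k\\&\le\tfrac14\delta LJ+bC\theta^kJL|Q|+(1+bC)|r\setminus P|\\&\le\tfrac12\delta LJ+(1+bC)|r\setminus P|.\end{aligned}$$

Thus $J\le C_1|r\setminus P|$, where $C_1=2(1+bC)/(\delta L)$, and this holds trivially when $J=0$.

Now $r=(r+c)+\sum_jc_j$ is the sum of at most $C(|r\setminus P|+J|B|)+J$ elements of $I'(\omega)$, each of diameter at most $\max\{D,\operatorname{diam}B\}$. This number is bounded by a constant multiple of $|r\setminus P|$, and the constant does not depend on $\omega$ or $r$. Therefore $I'$ is tame.

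It remains to estimate $e_{I'}(\gamma,F)$. Say that the integer $i$ is *covered* if $\gamma^i\in gT$ for some site $g$ of $\omega$. Each $i$ is covered with probability

$$|T|\mu(\Omega_0)>(1-\varepsilon)^2>1-2\varepsilon.$$

The elements of $T'$ lie in distinct cosets of $\langle\gamma\rangle$ in $Z$. Hence the integers covered by a given site $g$, if there are any, form an interval of length $L$, and distinct sites give disjoint intervals. For $i$ in this interval we have $\gamma^iF\subseteq gB$, and Step 2 gives $\dim_{I'}(\omega,gB)\le m$. Each uncovered integer contributes at most $|F|$ to the dimension. Consequently

$$\int\dim_{I'}(\omega,\gamma^{[M]}F)\,d\mu\le\Big(\frac ML+2\Big)m+2\varepsilon|F|M.$$

Divide by $M$ and let $M\to\infty$. Since $m\le(\tau+2\varepsilon)L$, this gives the required bound. □

## 5. Prescribing the Entropy Function

The coding procedure only adds relations, and so an upper bound obtained at one stage is never lost at a later one. Repeating the procedure leaves positive entropy for just one member of a given family of elements.

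**Lemma 5.1.** *Let $\mathcal G$ be a set of pairwise inequivalent isolated elements, let $\gamma_0$ be in $\mathcal G$, and let $n_0$ be a positive integer. Then there is a system of relations $I$ with $e_I(\gamma_0)=1/n_0$ and $e_I(\gamma)=0$ for every other $\gamma$ in $\mathcal G$.*

**Proof.** Enumerate the pairs $(\gamma,l)$ with $\gamma\in\mathcal G$ and $l\ge1$. Beginning with the zero system, apply Proposition 4.2 to each pair in turn, taking $F=S^l$ and $\varepsilon=1/(l(1+|S^l|))$. This produces an increasing sequence of tame systems. Let $I(\omega)$ be the union of their values at $\omega$.

Then $e_I(\gamma,S^l)\le\tau+2/l$ for every $l$, where $\tau$ is as in the proposition. Since $e_I(\gamma,F)$ increases with $F$, it follows that $e_I(\gamma)\le\tau$.

Each element of $I(\omega)$ belongs to one of the tame systems, and so $I(\omega)\cap R(P)=0$. Hence $\dim_I(\omega,\gamma_0^{[L]})\ge L/n_0$ for every $L$, and $e_I(\gamma_0)\ge1/n_0$. □

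**Theorem 5.2.** *Let $\Gamma$ be a finitely generated group with a free ergodic action on $(\Omega,\mu)$. Let $\mathcal G$ be a set of pairwise inequivalent isolated elements of $\Gamma$, and let $f:\mathcal G\to[0,\infty]$ be any function. Then $\Omega$ has an ergodic extension whose entropy function satisfies*

$$h(\gamma)=h_\Omega(\gamma)+f(\gamma)\quad\text{for every }\gamma\in\mathcal G.$$

**Proof.** Write each $f(\gamma_0)$, $\gamma_0\in\mathcal G$, as the sum of an empty, finite or infinite series of reciprocals of positive integers. For each term $1/n_0$ in each series, take the system of relations supplied by Lemma 5.1. Then apply Lemma 2.2 to this countable family of systems. □

**Theorem 5.3.**

(i) *Let $\Gamma$ be a division algebra lattice. A function $f:\Gamma\to[0,\infty]$ is the entropy function of a free, ergodic, probability measure preserving action of $\Gamma$ if and only if it satisfies **E1** and **E2**.*

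(ii) *Let $\Gamma$ be $SL(n,\mathbf Z)$, $n\ge3$, or any finitely generated subgroup of it. A function $f$ from the generic elements of $\Gamma$ to $[0,\infty]$ is the restriction of the entropy function of such an action if and only if $f(u\gamma u^{-1})=f(\gamma)$ and $f(\gamma^a)=|a|f(\gamma)$ for all generic $\gamma$, all $u\in\Gamma$ and all $a\ne0$.*

**Proof.** The conditions are necessary in both cases. For sufficiency, let $\Omega$ be the profinite completion of $\Gamma$ with its Haar measure. The translation action is ergodic, and it is free because $\Gamma$ is residually finite. Translations of a compact group have zero entropy, and so $h_\Omega=0$.

By Proposition 3.4, the non-trivial elements in case (i) and the generic elements in case (ii) are isolated. Let $\mathcal G$ contain one of these elements from each equivalence class. Theorem 5.2 gives an ergodic extension of $\Omega$ with $h=f$ on $\mathcal G$, and this extension is free because $\Omega$ is.

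Every other element $\gamma$ under consideration satisfies $\gamma^a=u\gamma_1^{a'}u^{-1}$ for some $\gamma_1\in\mathcal G$, $u\in\Gamma$ and non-zero integers $a$ and $a'$. Hence

$$|a|h(\gamma)=|a'|h(\gamma_1)=|a'|f(\gamma_1)=|a|f(\gamma).\qquad\square$$

**Example 5.4.** Let $\Gamma$ be a division algebra lattice in $SL(3,\mathbf R)$. For each $t>0$ there is a free ergodic action whose entropy function is $t$ times the function (1). Thus there are uncountably many finite entropy functions, and there is no gap at $0$, although $\Gamma$ has property (T).

Next suppose that $\alpha$ and $\beta$ generate a free abelian subgroup of rank $2$. They lie in one maximal subfield. The proof of Proposition 3.4(i) shows that any element of $\Gamma$ which conjugates a non-trivial element of $\langle\alpha,\beta\rangle$ back into this subfield must centralise the subfield. Hence $\alpha$, $\beta$ and $\alpha\beta$ are pairwise inequivalent, and there is a free ergodic action with

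$$h(\alpha)=h(\beta)=0\quad\text{and}\quad h(\alpha\beta)=1.$$

Entropy is subadditive on commuting $C^2$ diffeomorphisms with a common invariant measure, [8], and so this cannot happen in a smooth action.

*Remark* 5.5. Part (ii) of Theorem 5.3 leaves open the entropies of the non-generic elements of $SL(n,\mathbf Z)$. The method does not extend to transvections: their centralisers are not abelian, and so, by Lemma 3.2, they are not isolated. Also, the actions constructed in the proof have a profinite factor. Which entropy functions occur for weakly mixing actions is not determined here.
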